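# On popular products in arbitrary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a group, let $t$ be a positive integer, and let $A$ and $B$ be finite subsets of $G$ with at least $t$ elements each. Let $A\cdot_i B$ denote the set of elements of $G$ having at least $i$ representations $ab$ with $(a,b)\in A\times B$. We prove that, if
$$\textstyle\sum_{i=1}^t|A\cdot_i B|<t|A|+t|B|-\frac98t^2,$$
then $A\cdot_t B$ is a product set $A'B'$, where $(A',B')$ arises from $(A,B)$ by deleting fewer than $t$ elements. Moreover, $A\cdot_tB$ contains a coset of a subgroup $L$ such that the sum is at least $t(|A|+|B|-|L|)$. The hypothesis is best possible for every $t$.

The case $t=2$ proves the combinatorial conjecture of Dicks and Ivanov. Earlier structure theorems of this kind, due to Grynkiewicz and to Grynkiewicz and Wang, require $G$ to be abelian and have leading coefficients $2$ and $\frac43$ in place of $\frac98$. We also obtain a sharp removal theorem for the equation $ab=c$ in finite groups.

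*2020 Mathematics Subject Classification.* Primary: 11P70; Secondary: 11B75, 20D60.

## 1 Outline

Throughout, $G$ is a group, which may be infinite and nonabelian, and $t$ is a positive integer.

**1.1 Definitions.** We write $\overline g$ for the inverse of $g\in G$, and $\overline S$ for the set of inverses of the elements of $S\subseteq G$. Set difference is written with a minus sign, and $|S|=\infty$ for every infinite set $S$.

Let $A$ and $B$ be finite subsets of $G$. For $g\in G$, let $r_{A,B}(g)$ be the number of pairs $(a,b)\in A\times B$ with $ab=g$. Put
$$A\cdot_iB:=\{g\in G: r_{A,B}(g)\ge i\},\qquad N_t(A,B):=\sum_{i=1}^t|A\cdot_iB|=\sum_{g\in G}\min\{t,r_{A,B}(g)\}.$$

We say that $(A,B)$ is *$t$-structured* if there exist $A'\subseteq A$ and $B'\subseteq B$ such that
$$|A-A'|+|B-B'|<t,\qquad A\cdot_tB=A'B'=A'\cdot_tB',\qquad |A'B'|<|A'|+|B'|-t.$$

The quantity that we shall determine is the following.

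**1.2 Notation.** Let $\gamma(t)$ be the supremum of
$$t|A|+t|B|-N_t(A,B)$$
over all groups and all pairs $(A,B)$ of finite subsets that satisfy $|A|,|B|\ge t$ and are not $t$-structured. Let $\gamma_{\rm ab}(t)$ be the same supremum taken over abelian groups.

**1.3 Remarks.** We begin with what is known for abelian groups.

In 1974, Pollard [10] proved that $N_t(A,B)\ge t\min\{p,|A|+|B|-t\}$ if $G$ has prime order $p$ and $|A|,|B|\ge t$. Green and Ruzsa [3], and then Hamidoune and Serra [7], gave versions for abelian groups, with an error term depending on the order of a subgroup.

Grynkiewicz [4] found the first structure theorem. It shows that $\gamma_{\rm ab}(t)\le 2t^2-1$ and that $\gamma_{\rm ab}(2)=4$. He also gave examples showing that the coefficient of $t^2$ cannot be smaller than $\frac98$. In 2026, Grynkiewicz and Wang [5] proved that $\gamma_{\rm ab}(t)\le\frac43t^2-\frac23t$ for $t\ge2$. Both proofs depend on Kneser's theorem and the Dyson transform, and hence on commutativity.

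**1.4 Remarks.** We now turn to arbitrary groups.

The equality $\gamma(1)=1$ follows from Kemperman's 1956 paper [8].

Dicks and Ivanov [2] bounded the rank of the intersection of two free subgroups of a free product by means of the inequality
$$N_2(A,B)\ge\min\{2|A|+2|B|-4,\ 2\alpha_3(G)\}.$$
Here $|A|,|B|\ge 2$, and $\alpha_3(G)$ is the least order of a subgroup with at least three elements. They conjectured that, whenever $N_2(A,B)<2|A|+2|B|-4$, the set $A\cdot_2B$ contains a coset of such a subgroup. The conjecture is recorded in [4] and [7]. Its abelian case is proved in [4]; to our knowledge, the general case has remained open.

In Theorem 6.3, we prove that
$$\gamma(t)=\gamma_{\rm ab}(t)=\lfloor\tfrac98t^2\rfloor\quad\text{for all }t\ge1.$$
The conjecture of Dicks and Ivanov is Corollary 6.2.

**1.5 Remarks.** The only results that we quote are two theorems of Kemperman and Olson, stated in Review 3.5. Several ideas are borrowed. Intersecting a smallest extremal set with its translates is the method of atoms, which goes back to Mader and was developed for product sets by Hamidoune [6]. The symmetric treatment of three sets, and the filling of a coset by comparison with an atom, follow DeVos [1]. Elements that occur in many unpopular products are also deleted in [2] and [4].

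The new work concerns cosets of the atom that contain fewer than $t$ elements of $A$. The usual comparison with an atom breaks down at these cosets, and they are responsible for most of Section 5.

Section 2 gives the examples showing that $\gamma_{\rm ab}(t)\ge\lfloor\frac98t^2\rfloor$. In Section 3, we restate the problem in terms of triples of sets and formulate the key theorem. Its proof occupies Sections 4 and 5. In Section 6, we deduce the upper bound and its consequences.

## 2 Lower bounds

We shall often use the identity
$$x(t-2x)=\tfrac18t^2-2(x-\tfrac t4)^2.\tag{2.0.1}$$

**2.1 Example.** Let $t\le2$, let $G=\mathbb Z$, and let $A=B=\{0,1\}$. Then $t|A|+t|B|-N_t(A,B)=t^2=\lfloor\frac98t^2\rfloor$. Nonempty finite sets of integers satisfy $|A'+B'|\ge|A'|+|B'|-1$, so $(A,B)$ is not $t$-structured. ∎

The next example is a case of [4, Example 1].

**2.2 Example.** Let $t\ge3$, let $x$ be an integer nearest to $t/4$, and let $L$ be a cyclic group of order $h:=t-x$. Then $h<t<2h$. In $\mathbb Z\times L$, take $A=B=\{0,1\}\times L$.

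On $\{0\}\times L$, $\{1\}\times L$ and $\{2\}\times L$, the function $r_{A,B}$ takes the values $h$, $2h$ and $h$. Hence $N_t(A,B)=2h^2+th$ and, by (2.0.1),
$$t|A|+t|B|-N_t(A,B)=t^2+x(t-2x)=\lfloor\tfrac98t^2\rfloor.$$

Suppose that $A'\subseteq A$, $B'\subseteq B$ and $A'B'=A\cdot_tB=\{1\}\times L$. For each $i\in\{0,1\}$, one of $A'$, $B'$ is disjoint from $\{i\}\times L$. Thus at least $2h>t$ elements have been deleted, and $(A,B)$ is not $t$-structured. ∎

**2.3 Proposition.** *For every $t$, $\gamma(t)\ge\gamma_{\rm ab}(t)\ge\lfloor\frac98t^2\rfloor$.* ∎

## 3 Triples and covers

**3.1 Definitions.** A *triple* in $G$ is a sequence $X=(A,B,C)$ of subsets of $G$ such that $A$, $B$ and $G-C$ are finite. We regard $A$, $B$ and $C$ as lying in three disjoint copies of $G$, and we call the elements of these copies *vertices*.

A *triangle* of $X$ is an element $(a,b,c)$ of $A\times B\times C$ with $ab=c$. Two distinct vertices lie in at most one triangle. The *degree* of a vertex $g$ with respect to $X$ is $|gB\cap C|$, $|Ag\cap C|$ or $r_{A,B}(g)$, according as $g$ is in the first, second or third copy. This is defined whether or not $g$ belongs to $X$.

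Let $T(X)$ be the number of triangles of $X$. The *deficiency* and the *excess* of $X$ are
$$\delta(X):=|A|+|B|-|G-C|,\qquad V(X):=t\,\delta(X)-T(X)-t^2.$$

We say that $X$ is

- *rich* if $V(X)>t^2/8$;
- *reduced* if every vertex of $X$ has degree less than $t$;
- *bad* if it is rich, is reduced, and has a triangle.

Deleting a vertex of degree $d$ changes the excess by $d-t$. If we delete vertices of current degree at least $t$, one at a time, for as long as possible, we reach a reduced triple whose excess is at least $V(X)$. We call it a *reduction* of $X$.

A *cover* of $X$ is a finite set of vertices of $X$ that meets every triangle.

**3.2 Remark.** Degrees, $T$ and $\delta$ are preserved on passing from $(A,B,C)$ to a translate $gX:=(gA,B,gC)$, or to $(\overline B,\overline A,\overline C)$. If $G$ is finite, they are also preserved on passing to $(C,\overline B,A)$. In that case the three sets play symmetric roles.

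**3.3 Lemma.** *Let $X$ be a triple of deficiency $\delta$, and suppose that one of its three sets, $S$, has finite size $m$.*

(i) *Every vertex of $S$ has degree at least $\delta-m$, and $V(X)\le(t-m)(\delta-m-t)$.*

(ii) *If $m\ge t$, then $V(X)\le t(m-t)$.*

(iii) *If $V(X)>0$, and either $m\ge t$ or $\delta-m\le t$, then $m>t$.*

(iv) *If $m\le t$ and some vertex of $S$ has degree at most $t$, then $V(X)\le0$.*

*Proof.* According as $S$ is $A$, $B$ or $C$, the number $\delta-m$ is $|B|-|G-C|$, $|A|-|G-C|$ or $|B|-|G-A|$. This gives the bound on degrees, so $T(X)\ge m(\delta-m)$, and (i) follows. If $m\ge t$, then $T(X)\ge\max\{0,m(\delta-m)\}\ge t(\delta-m)$, which is (ii). Parts (iii) and (iv) follow from (i). ∎

For triples $X=(A,B,C)$ and $X'=(A',B,C')$ with the same second set, put
$$X\wedge X':=(A\cap A',B,C\cup C'),\qquad X\vee X':=(A\cup A',B,C\cap C').$$

**3.4 Lemma.** $V(X\wedge X')+V(X\vee X')\ge V(X)+V(X')$.

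*Proof.* The deficiencies have the same sum on both sides. A triangle of $X\wedge X'$ or of $X\vee X'$ is a triangle of $X$ or of $X'$. A triangle of both of the former is a triangle of both of the latter. ∎

**3.5 Review.** Let $A$ and $B$ be finite, nonempty subsets of a group.

**Kemperman's Theorem** [8, Theorem 3]. *If $r_{A,B}(g)=1$ for some $g$, then $|AB|\ge|A|+|B|-1$.*

**Olson's Theorem** [9]. *There exist a finite subgroup $L$ and a nonempty set $S\subseteq AB$ such that $|S|\ge|A|+|B|-|L|$ and either $LS=S$ or $SL=S$.*

A right coset of $L$ is a left coset of a conjugate of $L$. Hence $AB$ contains a left coset of a subgroup of order at least $|A|+|B|-|AB|$.

**3.6 Lemma.** *Let $X$ be a triangle-free triple. Every vertex of positive degree with respect to $X$ has degree at least $\delta(X)$.*

*Proof.* Suppose first that a triple $(A,B,C)$ has exactly one triangle $(a,b,c)$. Then $r_{A,B}(c)=1$ and $AB\subseteq(G-C)\cup\{c\}$. By Kemperman's Theorem, its deficiency is at most $2$.

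Now let $v$ have degree $d\ge1$ with respect to $X$. Adjoin $v$, and delete one vertex other than $v$ from each of $d-1$ of the resulting triangles. Exactly one triangle remains, so $\delta(X)+1-(d-1)\le2$. ∎

**3.7 Lemma.** *Let $X$ be a triple, write $\delta=\delta(X)$, $T=T(X)$, $V=V(X)$, and suppose that $V>0$.*

(i) *Let $J$ be an inclusion-minimal cover, of size $j$. Then every vertex of $J$ has degree at least $\delta-j$, and*
$$T\ge j(\delta-j),\qquad V\le(t-j)(\delta-j-t).$$

(ii) *Suppose that some reduction of $X$ is triangle-free. Then the vertices of $X$ of degree at least $t$ form an inclusion-minimal cover $J$, and $|J|<t<\delta-|J|$.*

(iii) *Suppose that $X$ is bad and has a cover of size $j$. Then $j>t$ and*
$$V\le(1-t/j)(tj-T).$$

*Proof.* (i). Deleting $J$ leaves a triangle-free triple of deficiency $\delta-j$. By minimality, each $v\in J$ has positive degree with respect to this triple. By Lemma 3.6, at least $\delta-j$ triangles of $X$ meet $J$ in $v$ alone. The assertions follow.

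(ii). By (i), a triple of positive excess with a cover of size at most $t$ has a cover of size less than $t$. Apply this repeatedly while restoring, one at a time, the vertices deleted in the reduction. We find that $X$ has an inclusion-minimal cover $J$ with $|J|<t$. By (i), $\delta-|J|>t$, and the vertices of $J$ have degree greater than $t$. Every other vertex of $X$ has degree at most $|J|$.

(iii). Take an inclusion-minimal subcover, of size $j_0\ge1$. Since $X$ is reduced, (i) gives $\delta-j_0<t$, and then $j_0>t$. Thus $j\ge j_0>\delta/2$, and so $j(\delta-j)\le j_0(\delta-j_0)\le T$. Now substitute $\delta\le j+T/j$ in the definition of $V$. ∎

We refer to the following as *the key theorem*. Its proof fills the next two sections.

**3.8 Theorem** (= Theorem 5.13). *There are no bad triples.*

## 4 An extremal triple

**4.1 Assumptions.** Suppose that a bad triple exists, for some group and some $t$. By Lemma 3.3(iv), each of its three sets has more than $t$ elements. We make three successive choices.

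1. Let $b$ be the least size of a set occurring in a bad triple, over all groups and all $t$.
2. Choose $G$, with $|G|\in\mathbb N\cup\{\infty\}$ as small as possible, such that for some $t$ there is a bad triple in $G$ with a set of size $b$.
3. For this $G$, choose $t$ as large as possible. This can be done, since $t<b$.

By Remark 3.2, there is a bad triple in $G$ whose second set $B$ has size $b$. We fix $B$.

**4.2 Notation.** Let $\mathcal N$ be the set of triples $(A,B,C)$ in $G$ with $|A|\ge t$ and $|C|\ge t$. By Lemma 3.3(ii), the excess attains a maximum $W$ on $\mathcal N$, and $W>t^2/8$.

Choose $Y=(A_0,B,C_0)\in\mathcal N$ with $V(Y)=W$ and with $\min\{|A_0|,|C_0|\}$ as small as possible. We may assume that this minimum is $|A_0|$. Indeed, otherwise $G$ is finite, and we apply $(A,B,C)\mapsto(C,\overline B,A)$ to all triples and rename $\overline B$ as $B$.

By Lemma 3.3(iii), deleting one vertex from the first or third set of a maximizer leaves an element of $\mathcal N$. Hence every vertex of $A_0$ has degree less than $t$. We may also delete from $C_0$ the vertices of degree at least $t$. By maximality, $C_0$ contains every element of the third copy that has degree less than $t$. Thus we may assume that
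$$D_0:=G-C_0=A_0\cdot_tB.$$
By the choice of $Y$, we still have $|A_0|\le|C_0|$.

Put $\delta_0:=\delta(Y)$ and $\mu:=\min\{t,\delta_0-t\}$. Let $K$ be the finite group $\{g\in G:gA_0=A_0\}$. Then $KD_0=D_0$.

**4.3 Lemma.** *If $|D_0\cap gD_0|\ge b-\mu$ or $|A_0\cap gA_0|\ge\delta_0-\mu$, then $g\in K$.*

*Proof.* We claim that each of $Y\wedge gY$ and $Y\vee gY$ either lies in $\mathcal N$ or has excess at most $0$.

For $Y\wedge gY$, this is Lemma 3.3(iii), since $b-|D_0\cap gD_0|\le t$ or $|A_0\cap gA_0|\ge t$.

For $Y\vee gY$, we may assume that $G$ is finite. We have $|G|\ge|A_0|+|D_0|$ and $|A_0|-|D_0|=\delta_0-b$. Hence
$$|C_0\cap gC_0|\ge\delta_0-b+|D_0\cap gD_0|,\qquad |G-(A_0\cup gA_0)|\ge b-\delta_0+|A_0\cap gA_0|.$$
So the first of these sets has at least $t$ elements, or the second has at least $b-t$. Lemma 3.3(iii) applies again, and the claim holds.

Both excesses are therefore at most $W$. By Lemma 3.4, both equal $W$. Thus $Y\wedge gY$ is a maximizer in $\mathcal N$, and the choice of $Y$ gives $A_0\cap gA_0=A_0$. ∎

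**4.4 Lemma.** *The triple $Y$ is not bad.*

*Proof.* Suppose that it is. Then $|A_0|\ge b$. By the choice of $t$, the triple $Y$ is not rich for the parameter $t+1$. That is, $W+\delta_0-2t-1\le(t+1)^2/8$, and hence
$$\delta_0-2t<\tfrac t4+\tfrac98.\tag{4.4.1}$$

Define a set $S$, a function $\lambda\colon S\to\mathbb N$, and integers $p,q$ as follows.

- If $\delta_0\le b$, put $S=A_0$, $\lambda(a)=|aB-D_0|$, and $(p,q)=(t,\delta_0-t)$.
- If $\delta_0>b$, put $S=D_0$, $\lambda(y)=|y\overline B-A_0|$, and $(p,q)=(b-t,b+t-\delta_0)$.

The sum of the values of $\lambda$ is $T(Y)$ in the first case, and $T(Y)-b(\delta_0-b)$ in the second. In both cases it equals $pq-W$. Since $p>0$, it follows that $q>0$. In both cases, $|S|\ge p+q$ and $|p-q|=|\delta_0-2t|$.

Put $n=\min\{p,q\}$. We claim that
$$(n-1)|p-q|-2n\le t^2/4.$$
If $\delta_0\ge2t$, then $n\le t$, and the claim follows from (4.4.1). If $\delta_0<2t$, then $n+|p-q|=\max\{p,q\}\le t$, and the claim is again clear.

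The left side of the claim equals $2pq-(n+1)(p+q)$, and $t^2/4<2W$. Hence the mean value of $\lambda$ is less than $(n+1)/2$.

The function $\lambda$ is constant on the $K$-orbits in $S$, which all have the same size. Suppose that there are at least two orbits. Then there exist $v,v'$ in different orbits with $\lambda(v)+\lambda(v')\le n$. Put $g=v\overline{v'}$. In the first case, at least $b-n=b-\mu$ elements of $vB$ lie in $D_0\cap gD_0$. In the second case, at least $b-n=\delta_0-\mu$ elements of $v\overline B$ lie in $A_0\cap gA_0$. By Lemma 4.3, $g\in K$, a contradiction. Thus $|S|=|K|$.

In the first case, the degree of each vertex of $B$ is a multiple of $|K|=|A_0|>t$. As $Y$ is reduced, it is triangle-free, a contradiction.

In the second case, $m:=\delta_0-b=|A_0|-|D_0|$ is a positive multiple of $|K|=|D_0|$. Hence $b\le|A_0|\le2m$. By (2.0.1),
$$W\le pq=(b-t)(t-m)\le(2m-t)(t-m)\le t^2/8,$$
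which is also a contradiction. ∎

**4.5 Proposition.** *After a translation,*
$$Y=(H,\ B,\ G-HB_0),$$
*where $H$ is a finite proper subgroup of $G$ and $B_0\subseteq B$. The set $E:=B-B_0$ is disjoint from $HB_0$, and $|E|<t<\delta_0-|E|$.*

*Proof.* If $Y$ is reduced, it is triangle-free by Lemma 4.4. If not, the first vertex deleted in a reduction lies in $B$, and the reduction is triangle-free by the minimality of $b$. So Lemma 3.7(ii) applies. The cover that it provides is a subset $E$ of $B$, with $|E|<t<\delta_0-|E|$. Put $B_0=B-E$. Then $A_0B_0\subseteq D_0$ and $|B_0|\ge b-\mu$.

For $a,a'\in A_0$ and $g=a\overline{a'}$, we have $aB_0\subseteq D_0\cap gD_0$. By Lemma 4.3, $g\in K$. Thus $A_0=Ka$. On translating by $\overline a$, we may assume that $A_0$ is a subgroup $H$.

Now $D_0$ is a union of cosets $Hx$, and $HB_0\subseteq D_0\subseteq HB$. Each $z\in E$ has positive degree, so $Hz$ is disjoint from $D_0$. Hence $D_0=HB_0$. Finally, $H\ne G$ because $C_0$ and $D_0$ are both nonempty. ∎

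**4.6 Notation.** Put
$$h:=|H|,\qquad e:=|E|,\qquad \varepsilon:=t-e,\qquad \eta:=|HB_0|-|B_0|,\qquad\tau:=h-\eta.$$
Then $\varepsilon\ge1$, $\tau=\delta_0-e>t$ and $T(Y)=eh$. Hence
$$W=t(\tau-t)-e(h-t)=\varepsilon(\tau-t)-e\eta.\tag{4.6.1}$$
Since $e\varepsilon\le t^2/4<2W$, it follows that
$$\tau-t\ge W/\varepsilon>e/2.\tag{4.6.2}$$

## 5 Proof of the key theorem

We keep the assumptions and notation of Section 4, and we compare a bad triple with the translates of $Y$.

**5.1 Notation.** Let $X=(A,B,C)$ be any bad triple in $G$ with second set $B$. Write $V=V(X)$. Then $t^2/8<V\le W$ and $|C|\ge b$. A *$B_0$-triangle* is a triangle whose second vertex lies in $B_0$.

For $g\in G$, put $m(g):=|A\cap gH|$. For $a\in A$, put $k(a):=|aB_0\cap C|$. Then $k(a)<t$ and
$$|C\cap aHB_0|\le\eta+k(a).\tag{5.1.1}$$

For $g\in G$ and $x\in B_0$, we define a *piece* of $X$ by
$$X_{g,x}:=(H\cap\overline gA,\ H\cap B\overline x,\ H\cap\overline gC\overline x).$$
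We regard it as a triple in the group $H$. Its triangles correspond to the triangles of $X$ in $gH\times Hx\times gHx$, so it is reduced. Its second set has at most $b$ elements, and $|H|<|G|$. By Assumptions 4.1, *every rich piece is triangle-free*.

The triple $X\wedge gY$ has $e\,m(g)$ triangles through $E$, and its other triangles are those of the pieces $X_{g,x}$. Hence
$$V(X\wedge gY)=\varepsilon\,(m(g)-t)-\sum_x\bigl(t(m(g)-t)-V(X_{g,x})\bigr),\tag{5.1.2}$$
where $x$ runs over representatives in $B_0$ of the cosets $Hx\subseteq HB_0$.

The case where $HB_0$ is a single coset needs a separate estimate.

**5.2 Lemma.** *Suppose that $e\ge1$ and that $HB_0=Hx$, with $x\in B_0$. Let $gH\ne g'H$ be cosets such that $V(X_{g',x})\le0$, and such that $A\cap gH$ and $C\cap gHx$ are nonempty.*

(i) *If $m(g)\ge t$, then $X_{g,x}$ has a triangle.*

(ii) *Some vertex of $E$ has degree less than $t/2$ in $X$.*

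*Proof.* Here $|B_0|=\tau$. For each coset $yH$, put $\omega(y)=t(\tau-t)-V(X_{y,x})$. This is nonnegative by Lemma 3.3(ii), and it is zero for all but finitely many cosets. Counting coset by coset gives
$$V=t(\tau-t)+\sum_{z\in E}(t-\deg z)-\sum_{yH}\omega(y).$$
Let $d$ be the least degree of a vertex of $E$. Since $\omega(g')\ge t(\tau-t)$, we get
$$V+\omega(g)\le e(t-d).\tag{5.2.1}$$

(i). Suppose that $m(g)\ge t$ and that $X_{g,x}$ is triangle-free. For $c\in C\cap gHx$, the subset $c\overline{B_0}$ of $gH$ is disjoint from $A$. So $h-m(g)\ge\tau$. By (5.1.2) and (4.6.1),
$$V(X\wedge gY)=W+e(h-m(g))-\omega(g).$$
As $X\wedge gY\in\mathcal N$, this gives $\omega(g)\ge e\tau>et$, contrary to (5.2.1).

(ii). If $X_{g,x}$ were rich, it would be triangle-free, and Lemma 3.3(iv) would give $m(g)>t$. This contradicts (i). Hence $V(X_{g,x})<V$. By (5.2.1) and (4.6.2), $e(t-d)>t(\tau-t)>te/2$. ∎

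**5.3 Lemma.** *For every $a\in A$, $V(X\vee aY)\le W$, and hence $V(X\wedge aY)\ge V$.*

*Proof.* By Lemma 3.4, it suffices to prove the first inequality. Put $j=|C-aHB_0|$. If $j\ge t$, then $X\vee aY\in\mathcal N$, and we are done.

Suppose that $j<t$. Then $G$ is finite and, by (5.1.1),
$$|HB_0|\le b+\eta\le|C|+\eta<2\eta+2t<2h.$$
So $HB_0$ is a single coset $Hx$. If $e=0$, then $W=t(b-t)$, and Lemma 3.3(ii) gives the result.

Suppose that $e\ge1$, and let $z\in E$ have the least degree, $d$. For $c\in C\cap aHx$, the element $c\overline z$ is not in $aH$. It lies in $A$ for at most $d$ choices of $c$. Therefore $|G-(A\cup aH)|\ge b-j-d$. Lemma 3.3(i), applied to the third set, gives
$$V(X\vee aY)\le(t-j)(j+d-t).$$

If $j=0$, this is negative. If $j\ge1$, some piece $X_{g',x}$ with $g'H\ne aH$ has a nonempty third set of size less than $t$. That piece has excess at most $0$, by Lemma 3.3(iv). Also, $C\cap aHx$ is nonempty, since $|C|>t$. By Lemma 5.2(ii), $d<t/2$, and so $V(X\vee aY)\le d^2/4<W$. ∎

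**5.4 Lemma.** *If $a\in A$ and $m(a)\ge t$, then $k(a)=0$.*

*Proof.* Take $g=a$ in (5.1.2). Each summand is nonnegative, by Lemma 3.3(ii). The left side is at least $V$, by Lemma 5.3. Since $\varepsilon\le t$, it follows that $V(X_{a,x})\ge V$ for each $x\in B_0$. All these pieces are therefore triangle-free. ∎

**5.5 Notation.** Let $F:=\{a\in A:m(a)<t\}$ and $f:=|F|$. By Lemma 5.4, every $B_0$-triangle has its first vertex in $F$. Thus $F\cup E$ is a cover, and Lemma 3.7(iii) gives
$$f+e>t.\tag{5.5.1}$$

In particular, $F$ is nonempty. Choose $a_1\in F$ with $k(a_1)$ as small as possible, and put
$$F_1:=\{a\in F:aB_0\cap C\subseteq a_1HB_0\},\qquad F_2:=F-F_1.$$
Notice that $A\cap a_1H\subseteq F_1$. If $F_2$ is nonempty, choose $a_2\in F_2$ with $k(a_2)$ as small as possible. For the indices $i$ that occur, put
$$f_i:=|F_i|,\qquad k_i:=k(a_i),\qquad u_i:=t-k_i,\qquad w_i:=k_i-\varepsilon.$$
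Then $u_i>0$ and $u_i+w_i=e$.

For $a\in F$, let $n(a)$ be the number of $B_0$-triangles of $X$ whose third vertex lies in $aHB_0$.

**5.6 Lemma.** *For every $a\in F$,*
$$V+n(a)\le t(k(a)-\varepsilon)+\varepsilon\,m(a).\tag{5.6.1}$$
*Moreover,*
$$0<w_1<e\qquad\text{and}\qquad V\le(t-f_1)w_1.\tag{5.6.2}$$

*Proof.* In passing from $X$ to $X\vee aY$, the deficiency increases by at least $\tau-m(a)-k(a)$, by (5.1.1). At least $n(a)$ triangles disappear. At most $e(h-m(a))$ appear, since every new triangle passes through $E$. By Lemma 5.3,
$$W\ge V+t(\tau-m(a)-k(a))+n(a)-e(h-m(a)).$$
Substituting (4.6.1) gives (5.6.1).

We have $n(a_1)\ge f_1k_1\ge m(a_1)k_1$. Hence $V\le(t-m(a_1))w_1$, and so $0<w_1=e-u_1<e$. Since $m(a_1)\le f_1$, we also get $V\le(t-f_1)w_1$. ∎

In particular, $E$ is nonempty, so $|B_0|<b$.

**5.7 Lemma.** *Let $g_1,\dots,g_r\in F$ lie in distinct left cosets of $H$, and suppose that $r(\tau-t)\ge e$. Then every $B_0$-triangle of $X$ has its third vertex in $\bigcup_ig_iHB_0$.*

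*Proof.* We may assume that $g_i$ minimizes $k$ on $A\cap g_iH$. Consider
$$\textstyle Z=\bigl(A\cup\bigcup_ig_iH,\ \ B_0,\ \ C-\bigcup_ig_iHB_0\bigr).$$
Its triangles are exactly the $B_0$-triangles of $X$ that violate the conclusion. Hence $Z$ is reduced, and $T(Z)\le T(X)-\sum_im(g_i)k(g_i)$. Using (5.1.1), we find that
$$V(Z)\ge V-te+\sum_i\bigl(t(\tau-t)+(t-m(g_i))(t-k(g_i))\bigr)\ge V.$$
By the minimality of $b$, the triple $Z$ is triangle-free. ∎

By (4.6.2), the numerical hypothesis of Lemma 5.7 always holds when $r=2$.

**5.8 Assumptions.** From now on, we choose the bad triple $X=(A,B,C)$ so that the number of cosets $gH$ with $0<m(g)<h$ is as small as possible.

**5.9 Lemma.** *The set $A-F$ is a union of left cosets of $H$.*

*Proof.* Suppose that $a\in A$ and $t\le m(a)<h$. Put $U=X\vee aY$. Since $X\wedge aY\in\mathcal N$, Lemma 3.4 gives $V(U)\ge V$. In $U$, the vertices of the first set and those of $B_0$ have degree less than $t$.

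Suppose that a reduction of $U$ has a triangle. It is then bad, and its second set is $B$, by the minimality of $b$. Its first set is $A\cup aH$, contrary to Assumptions 5.8.

Thus Lemma 3.7(ii) gives a cover $J$ of $U$ with $|J|<t$. The vertices of $J$ have degree at least $t$, so they lie in $E$ or in the third set.

If $C\cap aHB_0$ were empty, then $J$ would be a cover of $X$, contrary to Lemma 3.7(iii). So there exist $x\in B_0$ and $c\in C\cap aHx$. By Lemma 5.4, the piece $X_{a,x}$ is triangle-free. Considering $c$, we see that $m(a)+|B\cap Hx|\le h$. Hence $\eta\ge t$.

**Case 1.** $HB_0=Hx$.

Here $V(X_{a_1,x})\le0$, by Lemma 3.3(iv). This contradicts Lemma 5.2(i), with $g=a$ and $g'=a_1$.

**Case 2.** $|HB_0|\ge2h$.

From (4.6.1) and $\eta\ge t$, we get $\tau-t>e$. Lemma 5.7, with $r=1$, shows that $F_1=F$. By (5.6.2) and (5.5.1), $t^2/8<V<e^2$. Thus $e>t/3$, that is, $\varepsilon<2e$. Now (4.6.1) gives $\eta<2(\tau-t)$, and hence
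$$|C|\ge b\ge2h-\eta=\eta+2\tau>2\eta+2t.$$

Form $U'$ from $U$ by deleting the vertices of $J$ that lie in the third set. Then $V(U')\ge V$, and $U'$ has no $B_0$-triangles.

The third set of $U$ omits at most $\eta$ elements of $C$. Fewer than $t$ more are lost in passing to $U'$, and at most $\eta$ more in passing to $U'\vee a_1Y$. Hence $U'\vee a_1Y\in\mathcal N$. By Lemma 3.4, $V(U'\wedge a_1Y)\ge V>0$.

However, the first set of $U'\wedge a_1Y$ has $m(a_1)<t$ elements, and its vertex $a_1$ has degree at most $e$. This contradicts Lemma 3.3(iv). ∎

**5.10 Observations.** Put $A^*:=A-F$ and $X^*:=(A^*,B_0,C)$. This triple is triangle-free. Put $s:=t-\delta(X^*)$.

Choose $z\in E$ such that $M:=A^*z\cap C$ is as small as possible, and put $\nu:=t-|M|$. Put $P:=\sum_if_iu_i$, the sum having one or two terms. We have
$$\textstyle T(X)\ge\sum_if_ik_i+e|M|.\tag{5.10.1}$$
Since $\delta(X)=t-s+f+e$, this yields
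$$V\le P+e\nu-ts.\tag{5.10.2}$$

We also have the following alternative:
$$F\cup M\text{ is a cover of }X,\qquad\text{or}\qquad s\ge\nu+V/\varepsilon.\tag{5.10.3}$$
Indeed, by Lemma 5.9, the triple $(A^*,B_0\cup Hz,C-M)$ is triangle-free. Its deficiency is $h+\nu-s$. If $F\cup M$ is not a cover, some element of $E$ has positive degree with respect to this triple, and that degree is less than $t$. Lemma 3.6 then gives $s>\nu+h-t$, and (4.6.2) applies.

**5.11 Lemma.** *The set $F_2$ is nonempty.*

*Proof.* Suppose that $F=F_1$. Write $u=u_1$, $w=w_1$ and $\rho=V/w$. By (5.6.2), $f\le t-\rho$.

The vertex $a_1$ has positive degree $k_1$ with respect to $X^*$. So $s\ge u$, by Lemma 3.6. Now (5.10.2) gives $e\nu\ge V+\rho u=\rho e$. Hence $|M|\le t-\rho$.

By (5.10.3), there are two cases.

**Case 1.** $F\cup M$ is a cover.

Its size $j$ is at most $2(t-\rho)$. By (5.10.1),
$$tj-T(X)\le fu+|M|\varepsilon\le(t-\rho)(t-w).$$
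Lemma 3.7(iii) gives $2\rho w=2V\le(t-2\rho)(t-w)$, which simplifies to $w\le t-2\rho$. Hence $V\le\rho(t-2\rho)\le t^2/8$.

**Case 2.** $s\ge\nu+V/\varepsilon$.

By (5.10.2), $V\le fu-\varepsilon s-eV/\varepsilon$. Therefore
$$tV/\varepsilon\le(f-\varepsilon)u\le(e-\rho)(e-w).$$
Both factors on the right are positive, and $\rho+w\ge2\sqrt V>t/2$. The inequality of arithmetic and geometric means gives
$$2tV\le(2\varepsilon)(e-\rho)(e-w)\le\Bigl(\frac{2t-\rho-w}3\Bigr)^3<\frac{t^3}8.$$

In both cases $X$ is not rich, a contradiction. ∎

**5.12 Lemma.** *The set $F_2$ is empty.*

*Proof.* Suppose not. Then $a_1H\ne a_2H$, $0<w_1\le w_2$ and $u_1\ge u_2>0$. Put
$$\rho_i=V/w_i,\qquad\rho=\rho_1+\rho_2,\qquad u=u_1+u_2.$$

By Lemma 5.7, $n(a_1)+n(a_2)\ge f_1k_1+f_2k_2$. Add the inequalities (5.6.1) for $a_1$ and $a_2$, and use $m(a_1)+m(a_2)\le f$. This gives
$$(t-f_1)w_1+(t-f_2)w_2\ge2V.$$
Together with (5.6.2), it shows that the numbers $x_i=(t-f_i-\rho_i)w_i$ satisfy $x_1\ge0$ and $x_1+x_2\ge0$. Hence $\lambda_1x_1+\lambda_2x_2\ge0$ whenever $\lambda_1\ge\lambda_2\ge0$. Taking $\lambda_i=1/w_i$, and then $\lambda_i=u_i/w_i$, we obtain
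$$f\le2t-\rho,\qquad P\le tu-\rho_1u_1-\rho_2u_2=tu-e\rho+2V.\tag{5.12.1}$$

The triple $(A^*\cup a_1H,B_0,C-a_1HB_0)$ is triangle-free, and its deficiency is at least $t-s+\tau-k_1$. With respect to it, $a_2$ has positive degree, which is at most $k_2$. By Lemma 3.6 and (4.6.2),
$$s\ge u+\tau-t\ge u+V/\varepsilon.\tag{5.12.2}$$
Substitute (5.12.1), (5.12.2) and $\nu\le t$ in (5.10.2), and divide by $e$. The result is
$$\rho+V/\varepsilon\le t.\tag{5.12.3}$$

We claim that $u\ge\rho$.

**Case 1.** $\nu\le s$.

By (5.10.2), (5.12.1) and (5.12.2), $V\le P-\varepsilon s\le e(u-\rho)+V$, as required.

**Case 2.** $\nu>s$.

Here $|M|<\delta(X^*)$, so $M$ is empty by Lemma 3.6. By (5.10.3), $F$ is a cover. Since $\rho_1\ge\rho_2$ and $u_1\ge u_2$, (5.12.1) gives $P\le u(t-\rho/2)$. By Lemma 3.7(iii) and (5.10.1),
$$V\le(1-t/f)P\le\frac{t-\rho}{2t-\rho}\,u\,(t-\rho/2)=\tfrac12(t-\rho)u.$$
As $2V>t^2/4\ge(t-\rho)\rho$, the claim follows.

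By the claim and (5.12.3),
$$w_1+w_2=2t-2\varepsilon-u\le2t-\rho-\frac{2V}{t-\rho}.$$
Also $4V\le\rho(w_1+w_2)$, because $\rho=V(1/w_1+1/w_2)$. Combining these two inequalities gives
$$\frac{2V(2t-\rho)}{t-\rho}\le\rho(2t-\rho).$$
Hence $V\le\frac12\rho(t-\rho)\le t^2/8$, a contradiction. ∎

Lemmas 5.11 and 5.12 show that Assumptions 4.1 cannot hold.

**5.13 Theorem.** *In every group, and for every $t$, a rich, reduced triple is triangle-free.* ∎

A reduction of a rich triple is rich. Hence Lemma 3.7 gives the following.

**5.14 Corollary.** *Let $X$ be a rich triple of deficiency $\delta$, and let $j$ be the number of its vertices of degree at least $t$. These vertices form a cover, $j<t<\delta-j$, and*
$$T(X)\ge j(\delta-j),\qquad V(X)\le(t-j)(\delta-j-t).\qquad∎$$

## 6 Upper bounds

**6.1 Theorem.** *Let $A$ and $B$ be finite subsets of a group $G$, with $|A|,|B|\ge t$, and suppose that*
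$$N_t(A,B)<t|A|+t|B|-\tfrac98t^2.$$
*Then there exist $A'\subseteq A$ and $B'\subseteq B$ such that, with*
$$\ell:=|A-A'|+|B-B'|\qquad\text{and}\qquad\sigma:=|A'|+|B'|-|A'B'|,$$
*the following hold.*

(i) $\ell<t<\sigma$.

(ii) $A\cdot_tB=A'B'=A'\cdot_\sigma B'$.

(iii) *$A\cdot_tB$ contains a left coset of a finite subgroup $L$ with $|L|\ge\sigma$.*

(iv) $N_t(A,B)\ge t|A|+t|B|-t^2-(t-\ell)(\sigma-t)\ge t(|A|+|B|-|L|)$.

*Proof.* Put $D=A\cdot_tB$ and $X=(A,B,G-D)$. Then $N_t(A,B)=t|D|+T(X)$, and so
$$V(X)=t|A|+t|B|-t^2-N_t(A,B)>t^2/8.$$
The vertices of the third set have degree less than $t$. Hence the cover of Corollary 5.14 lies in the first two sets. Deleting it leaves nonempty sets $A'$ and $B'$ with $A'B'\subseteq D$ and $\ell<t<\delta(X)-\ell$.

An element outside $A'B'$ has at most $\ell$ representations in $A\times B$. Therefore $A'B'=D$ and $\sigma=\delta(X)-\ell$, which proves (i). Lemma 3.6, applied to $(A',B',G-D)$, completes the proof of (ii). Olson's Theorem gives (iii), and the bound on $V(X)$ in Corollary 5.14 gives (iv). ∎

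For $t=2$, we have $\frac98t^2=4\frac12$. As $N_2(A,B)$ is an integer, we obtain the conjecture of Dicks and Ivanov.

**6.2 Corollary.** *Let $A$ and $B$ be finite subsets of a group, with $|A|,|B|\ge2$. At least one of the following holds.*

(i) $|AB|+|A\cdot_2B|\ge2|A|+2|B|-4$.

(ii) *$A\cdot_2B$ contains a left coset of a subgroup $L$ with $|L|\ge3$, and*
$$|AB|+|A\cdot_2B|\ge2|A|+2|B|-2|L|.\qquad∎$$

In case (ii), $N_2(A,B)\ge2|L|\ge2\alpha_3(G)$. Thus Corollary 6.2 contains the inequality of [2] recalled in Remarks 1.4.

Theorem 6.1 and Proposition 2.3 together determine $\gamma$.

**6.3 Theorem.** *For every positive integer $t$, $\gamma(t)=\gamma_{\rm ab}(t)=\lfloor\frac98t^2\rfloor$.* ∎

For finite groups, the result has a symmetric form in which $t$ does not appear.

**6.4 Theorem.** *Let $A$, $B$ and $C$ be subsets of a finite group $G$, with $\delta:=|A|+|B|+|C|-|G|>0$. Let $T$ be the number of solutions of $ab=c$ in $A\times B\times C$. If $T<\frac29\delta^2$, then all solutions can be destroyed by deleting a total of at most*
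$$\tfrac12\bigl(\delta-\sqrt{\delta^2-4T}\bigr)$$
*elements from the three sets.*

*Proof.* Let $Z$ be a group of order $9$, and consider $X=(A\times Z,B\times Z,C\times Z)$ in $G\times Z$. It has deficiency $9\delta$ and $81T$ triangles. For $t=4\delta$,
$$V(X)=20\delta^2-81T>2\delta^2=t^2/8.$$
The degree of a vertex does not depend on its $Z$-coordinate. So the cover of Corollary 5.14 is the preimage of a cover of $(A,B,C)$, of size $j$, say. That corollary gives $j<\delta/2$ and $j(\delta-j)\le T$, and the bound follows. ∎

**6.5 Remarks.** (i). The hypothesis of Theorem 6.4 is sharp. In $\mathbb Z/3\mathbb Z$, take $A=B=\{0,1\}$ and $C=\{0,2\}$. Then $\delta=3$ and $T=2=\frac29\delta^2$. Two deletions are needed, whereas the displayed bound is $1$.

The conclusion is sharp as well. Let $L$ be a proper subgroup of $G$, and let $J\subseteq G-L$ with $|J|<|L|/2$. The triple $(L\cup J,L,G-L)$ satisfies the hypothesis, and the displayed bound is $|J|$. It has $|J||L|$ triangles and no vertex of degree greater than $|L|$, so $|J|$ deletions are needed.

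(ii). The pair $(A',B')$ in Theorem 6.1 satisfies $|A'B'|<|A'|+|B'|$. Hence DeVos's classification of critical product sets [1] applies to it.

(iii). For $t\ge3$, we have not described the pairs for which $t|A|+t|B|-N_t(A,B)$ lies in the interval $(t^2,\frac98t^2]$. Example 2.2 shows that any such description must allow progressions of cosets.

A first question about this range is the following. Suppose that $r_{A,B}$ takes the value $t$. Must Pollard's inequality $N_t(A,B)\ge t|A|+t|B|-t^2$ hold? Parts (i) and (ii) of Theorem 6.1 give $N_t(A,B)\ge t|A|+t|B|-\lfloor\frac98t^2\rfloor$ for such pairs. The answer is therefore affirmative for $t=2$, as well as for $t=1$, where it is Kemperman's Theorem.

## References

[1] M. DeVos, *The structure of critical product sets*, arXiv:1303.0928.

[2] W. Dicks and S. V. Ivanov, *On the intersection of free subgroups in free products of groups*, Math. Proc. Cambridge Philos. Soc. **144** (2008), 511–534.

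[3] B. Green and I. Z. Ruzsa, *Sum-free sets in abelian groups*, Israel J. Math. **147** (2005), 157–188.

[4] D. J. Grynkiewicz, *On extending Pollard's theorem for $t$-representable sums*, Israel J. Math. **177** (2010), 413–439; arXiv:0803.2601.

[5] D. J. Grynkiewicz and R. Wang, *Pollard's theorem in general abelian groups*, arXiv:2601.17922.

[6] Y. O. Hamidoune, *An isoperimetric method in additive theory*, J. Algebra **179** (1996), 622–630.

[7] Y. O. Hamidoune and O. Serra, *A note on Pollard's Theorem*, arXiv:0804.2593.

[8] J. H. B. Kemperman, *On complexes in a semigroup*, Indag. Math. **18** (1956), 247–254.

[9] J. E. Olson, *On the sum of two sets in a group*, J. Number Theory **18** (1984), 110–120.

[10] J. M. Pollard, *A generalisation of the theorem of Cauchy and Davenport*, J. London Math. Soc. (2) **8** (1974), 460–462.
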